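\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{cond}{Condition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\oS}{\overline{\mathbb{S}}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\vQ}{\bm{Q}}
\newcommand{\vW}{\bm{W}}
\newcommand{\vH}{\bm{H}}
\newcommand{\vK}{\bm{K}}
\newcommand{\vG}{\bm{G}}
\newcommand{\vF}{\bm{F}}
\newcommand{\vU}{\bm{U}}
\newcommand{\ve}{\bm{e}}
\newcommand{\vv}{\bm{v}}
\newcommand{\vg}{\bm{g}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vd}{\bm{d}}
\newcommand{\vp}{\bm{p}}
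\newcommand{\val}{\bm{\alpha}}
\newcommand{\vpi}{\bm{\pi}}
\newcommand{\vxi}{\bm{\xi}}
\newcommand{\lp}{\underline{\bm{p}}}

\title{An optimal error bound and the exact stopping condition for sequential truncation of upper block-Hessenberg Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Masuyama (2019) computed the stationary distribution $\vpi$ of an upper block-Hessenberg generator $\vQ$ by successive truncations. Given a Foster--Lyapunov vector $\vv$ satisfying an extra moment condition, he showed that the truncations converge and that an error bound tends to zero. His later method needs no conditions but has no guaranteed stopping rule. We determine the best possible error bound. We first describe, up to closure, all stationary distributions compatible with $\vv$ and the first $n+1$ block rows of $\vQ$, restricted to those levels. This gives the exact worst-case error for every $n$. We then show that changing one sign in Masuyama's objective function yields convergence in a weighted norm with no moment condition, whereas the original rule can fail. Our error bound converges to $2\delta/(1+\delta)$, where $\delta=\vpi(\vQ\vv)$, and no procedure using $\vv$ and finitely many rows can guarantee a smaller error. Thus every accuracy can be certified if and only if $\delta=0$. The results extend to all ergodic countable chains. They cover every stable BMAP/M/$\infty$ queue and every stable M/M/$s$ retrial queue.
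\end{abstract}

\section{Introduction}

This paper asks how accurately the stationary distribution of a continuous-time Markov chain is determined by finitely many rows of its generator. The state space is $\bbS=\bigcup_{k\ge0}\bbL_k$, where the \emph{level} $\bbL_k=\{k\}\times\{1,\dots,M_k\}$ is finite. We write
\[
\bbS_n=\bbL_0\cup\dots\cup\bbL_n,\qquad \oS_n=\bbS\setminus\bbS_n ,
\]
and $\ve$ stands for a column vector of ones. The generator $\vQ=(q(x,y))_{x,y\in\bbS}$ is stable, conservative and \emph{upper block-Hessenberg}:
\[
\vQ=\begin{pmatrix}
\vQ_{0,0}&\vQ_{0,1}&\vQ_{0,2}&\cdots\\
\vQ_{1,0}&\vQ_{1,1}&\vQ_{1,2}&\cdots\\
\bm O&\vQ_{2,1}&\vQ_{2,2}&\cdots\\
\vdots&\ddots&\ddots&\ddots
\end{pmatrix}.
\]
It is also \emph{ergodic}, meaning irreducible, nonexplosive and positive recurrent. Its stationary distribution vector is $\vpi=(\vpi_0,\vpi_1,\dots)$.

Let ${}_{(n)}\vQ$ be the restriction of $\vQ$ to $\bbS_n\times\bbS_n$, let $\vW_n$ be the last block row of $(-{}_{(n)}\vQ)^{-1}$, and put $\vu_n=\vW_n\ve>\bm0$. Redirect every jump out of $\bbS_n$ according to a probability vector $\val$ on $\bbL_n$. The resulting finite chain is the \emph{last-block-column-linearly-augmented (LBCL-augmented) truncation} of \cite{M19}. It has the stationary distribution vector
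\[
\vp_n(\val)=\frac{\val\vW_n}{\val\vu_n}.
\]

Finitely many rows alone guarantee nothing about the error, because slowing down one unseen state can move almost all the mass to it. The customary extra information is a drift condition, which we assume throughout.

\begin{cond}\label{c1}
We are given a column vector $\vv$ with $\inf_x v(x)>0$, a number $b>0$ and a finite set $\bbC$ such that $\vg:=\vQ\vv\le-\ve+b\bm1_{\bbC}$.
\end{cond}

Let $h_n(j)$ be the mean value of $v$ at the first exit from $\bbS_n$, starting at $(n,j)$. Masuyama \cite{M19} takes for $\val$ the unit vector at a phase $j$ that
\begin{equation}\label{old}
\text{minimizes}\quad \frac{v(n,j)+h_n(j)}{u_n(j)} .
\end{equation}
He imposes one more assumption.

\begin{cond}\label{c2}
$\sum_x\pi(x)|q(x,x)|v(x)<\infty$.
\end{cond}

Under both conditions, \cite[Theorem 3.2]{M19} states that a certain upper bound on the total variation error tends to zero. That bound contains a constant defined through the resolvent of the infinite chain. The algorithm in \cite{M19} stops when two successive outputs are close, which does not guarantee their accuracy.

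We improve this theorem as follows. The simplest form of our rule takes a phase $j$ that
\begin{equation}\label{new}
\text{minimizes}\quad \frac{v(n,j)-h_n(j)}{u_n(j)} .
\end{equation}
\begin{enumerate}
\item Rule (\ref{new}) converges under Condition \ref{c1} alone, even in the norm with weight $\ve+|\vg|$ (Theorem \ref{main}). Rule (\ref{old}) can fail under this condition (Section \ref{s-counter}).
\item For every $n$ with $\bbC\subseteq\bbS_n$, we find the smallest error bound that can be deduced from Condition \ref{c1} and the rows indexed by $\bbS_n$ (Theorem \ref{opt}). It contains no unknown constant.
\item The bound tends to $2\delta/(1+\delta)$, where $\delta=\vpi\vg$. No procedure that reads finitely many rows can certify a smaller error (Corollary \ref{stop}). So the necessary and sufficient replacement for Condition \ref{c2} is $\vpi(\vQ\vv)=0$.
\end{enumerate}

We turn to earlier work. The closest is Masuyama's sequel \cite{M23}. It obtains total variation convergence for every ergodic upper block-Hessenberg chain by maximizing the mass of finitely many fixed levels. It needs no $\vv$, and for that reason it cannot guarantee a prescribed accuracy. Our bound applies to its output too (Remark \ref{r-any}). We borrow from \cite{M19,M23} the idea of comparing the optimal $\val$ with the true re-entry distribution.

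That $\vpi$, conditioned on $\bbS_n$, is a mixture of normalized rows of $(-{}_{(n)}\vQ)^{-1}$ goes back to Courtois and Semal \cite{CS}. This description was developed by Takine \cite{T16} and Kimura and Takine \cite{KT}. Dayar et al.\ \cite{DHSW} combined it with drift bounds on the tail, for which see also \cite{GZe}. Kuntz et al.\ \cite{KTSB} survey such bounds and those based on linear programming, and Baumann \cite{B20} gives two-sided bounds for level-dependent quasi-birth-and-death processes (LD-QBDs). Infanger and Glynn \cite{IG} and Glynn and Zheng \cite{GZh} obtain computable bounds from regeneration and Lyapunov functions. In discrete time, the bounds of \cite{IG} are shown to converge when $\vpi\vv<\infty$, because a boundary term then vanishes. Our condition $\delta=0$ plays the same role. To our knowledge, the exact worst-case error, its limit and the necessity of $\delta=0$ are new.

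The paper proceeds as follows. Section \ref{s2} derives the optimal error bound. Section \ref{s3} contains the main theorem, the algorithm and the extension to general chains. Section \ref{s4} treats examples, and Section \ref{s5} concludes.

\section{The error of the LBCL-augmented truncation}\label{s2}

Section \ref{s-prod} recalls the recursion for $\vW_n$. Section \ref{s-comp} describes the stationary distributions compatible with the available data, and Section \ref{s-bound} deduces the error bound. Section \ref{s-counter} shows that rule (\ref{old}) can fail.

We use the following conventions. The norm $\|\cdot\|$ is the $\ell^1$ norm, while $|\cdot|$ and $(\cdot)^+$ act entrywise. Finite vectors and matrices are padded with zeros when needed. The parts of $\vv$ and $\vg$ on $\bbL_k$ are $\vv_k$ and $\vg_k$. We put $\vpi^{(n)}=\vpi|_{\bbS_n}/\pi(\bbS_n)$. We fix $n_0$ with $\bbC\subseteq\bbS_{n_0}$, and from Section \ref{s-comp} on all statements concern $n\ge n_0$.

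Two standard facts about an ergodic chain $Z$ with generator $\vQ$ will be used.
\begin{itemize}
\item[(F1)] Let $T$ be a stopping time with finite mean, and let $\rho(x)$ be the mean time spent at $x$ before $T$. The mean number of jumps from $x$ to $y$ in $(0,T]$ is $\rho(x)q(x,y)$. Counting entries and exits shows that $\bm\rho\vQ$ is the law of $Z(T)$ minus the law of $Z(0)$.
\item[(F2)] A row vector $\vp\ge\bm0$ with $\vp\vQ\le\bm0$ is a multiple of $\vpi$. This is the uniqueness of subinvariant measures for the irreducible recurrent jump chain \cite[Chapter 5]{Sen}.
\end{itemize}

\subsection{A matrix-product form}\label{s-prod}

Write $\vW_n=(\vU^*_{n,0},\dots,\vU^*_{n,n})$. Block inversion, as in \cite[Section 3.3]{M19}, gives $\vW_0=\vU_0^*=(-\vQ_{0,0})^{-1}$ and
\begin{equation}\label{rec1}
\begin{split}
\vU_n^*&=\Big(-\vQ_{n,n}-\vQ_{n,n-1}\sum_{\ell<n}\vU^*_{n-1,\ell}\vQ_{\ell,n}\Big)^{-1},\\
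\vW_n&=\vU_n^*\,(\vQ_{n,n-1}\vW_{n-1},\ \bm I).
\end{split}
\end{equation}
Define $\vd_n=\vW_n\vg$. Then
\begin{equation}\label{rec2}
\vu_n=\vU_n^*(\ve+\vQ_{n,n-1}\vu_{n-1}),\qquad
\vd_n=\vU_n^*(\vg_n+\vQ_{n,n-1}\vd_{n-1}).
\end{equation}

For a chain started in $\bbL_n$, the entries of $\vW_n$ are mean occupation times before the first exit from $\bbS_n$. The matrices $\vH_{n,k}=\sum_{\ell\le n}\vU^*_{n,\ell}\vQ_{\ell,k}$, $k>n$, give the law of the exit state. By definition,
\begin{equation}\label{WQ}
\vW_n\vQ=(\bm O,\dots,\bm O,-\bm I,\vH_{n,n+1},\vH_{n,n+2},\dots).
\end{equation}
Multiplying by $\ve$ and by $\vv$, we obtain
\begin{equation}\label{dn}
\sum_{k>n}\vH_{n,k}\ve=\ve,\qquad
\vd_n=\sum_{k>n}\vH_{n,k}\vv_k-\vv_n=\bm h_n-\vv_n .
\end{equation}
All these quantities depend only on $\vv$ and on the rows of $\vQ$ indexed by $\bbS_n$.

\subsection{The compatible stationary distributions}\label{s-comp}

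Let $\cQ_n$ be the set of ergodic upper block-Hessenberg generators $\vQ'$ on $\bbS$ that share with $\vQ$ the rows indexed by $\bbS_n$ and satisfy $\vQ'\vv\le-\ve+b\bm1_{\bbC}$. Let $\Pi_n$ be the set of their stationary distribution vectors. Thus $\vpi\in\Pi_{n+1}\subseteq\Pi_n$.

For $n\le N\le\infty$, let $\cA_n^N$ be the set of probability vectors $\val$ on $\bbL_n$ such that $\val\vd_n\ge0$ and there are stochastic $M_k\times M_{k-1}$ matrices $\vK_k$, $k>n$, with
\begin{align}
\val&=\sum_{k>n}\val\vH_{n,k}\vK_k\vK_{k-1}\cdots\vK_{n+1},\label{fix}\\
\vK_k\vv_{k-1}&\le\vv_k\qquad\text{for all integers $k$ with } n<k\le N.\label{sup}
\end{align}
These sets decrease in $N$. We show that $\cA_n^\infty$ describes $\Pi_n$.

\begin{lem}\label{l-pass}
Let $\vQ'\in\cQ_n$ and $k>n$. For the chain with generator $\vQ'$ started in $\bbL_k$, let $\vG_k$ be the stochastic matrix of hitting probabilities of $\bbL_{k-1}$, and let $\bm\tau_k$ be the vector of mean hitting times. Then
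\[
\vG_k\vv_{k-1}+\bm\tau_k\le\vv_k .
\]
\end{lem}

\begin{proof}
Let $x\in\bbL_k$, and let $T_m$ be the exit time from the finite set $\bbS_m\setminus\bbS_{k-1}$. On this set $\vQ'\vv\le-\ve$, so Dynkin's formula gives $\mathsf E_x[v(Z(T_m))+T_m]\le v(x)$. Almost surely, $T_m$ equals the hitting time of $\bbL_{k-1}$ for all large $m$. Fatou's lemma finishes the proof.
\end{proof}

\begin{lem}\label{l-nec}
For each $\vpi'\in\Pi_n$ there are $\val\in\cA_n^\infty$ and $t\in[0,\val\vd_n]$ such that
\begin{equation}\label{rep}
\vpi'|_{\bbS_n}=\frac{\val\vW_n}{\val\vu_n+t}.
\end{equation}
\end{lem}

\begin{proof}
Let $\vpi'$ belong to $\vQ'\in\cQ_n$, and take $\vK_k=\vG_k$ from Lemma \ref{l-pass}. Then (\ref{sup}) holds with $N=\infty$. The finite matrix $\sum_{k>n}\vH_{n,k}\vG_k\cdots\vG_{n+1}$ is stochastic, so some probability vector $\val$ satisfies (\ref{fix}).

Start the chain from $\val$, and let $T$ be its first return to $\bbS_n$ after leaving $\bbS_n$. By (\ref{fix}), $Z(T)$ has law $\val$. The mean time spent in $\oS_n$ before $T$ is
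\begin{align*}
t&=\sum_{k>n}\val\vH_{n,k}(\bm\tau_k+\vG_k\bm\tau_{k-1}+\dots+\vG_k\cdots\vG_{n+2}\bm\tau_{n+1})\\
&\le\sum_{k>n}\val\vH_{n,k}(\vv_k-\vG_k\cdots\vG_{n+1}\vv_n)=\val\vd_n .
\end{align*}
Here we used Lemma \ref{l-pass}, (\ref{fix}) and (\ref{dn}). In particular, $\val\in\cA_n^\infty$. The mean occupation vector before $T$ equals $\val\vW_n$ on $\bbS_n$ and has total mass $\val\vu_n+t$. By (F1) and (F2), it is a multiple of $\vpi'$.
\end{proof}

The converse is the source of all our optimality statements. It is proved in Appendix \ref{app}.

\begin{lem}\label{l-suf}
Let $\val\in\cA_n^\infty$ and $t\in[0,\val\vd_n]$. The right-hand side of (\ref{rep}) is a limit of vectors $\vpi'|_{\bbS_n}$ with $\vpi'\in\Pi_n$. The corresponding generators can be chosen to differ from $\vQ$ in finitely many rows, and to be LD-QBD generators if $\vQ$ is one.
\end{lem}

We call $N$ \emph{exact for $n$} if $\cA_n^N=\cA_n^\infty$. The next lemma makes these sets computable.

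\begin{lem}\label{l-poly}
Let $N<\infty$. A probability vector $\val$ with $\val\vd_n\ge0$ lies in $\cA_n^N$ if and only if there are nonnegative $M_k\times M_{k-1}$ matrices $\vF_k$, $n<k\le N+1$, such that $\val=\ve^\top\vF_{n+1}$ and
\begin{equation}\label{LP}
(\vF_k\ve)^\top=\val\vH_{n,k}+\ve^\top\vF_{k+1},\qquad
\vF_k\vv_{k-1}\le\operatorname{diag}(\vv_k)\vF_k\ve
\end{equation}
for $n<k\le N$. Hence $\cA_n^N$ is a polytope. Moreover, $N$ is exact for $n$ in each of the following cases:
\begin{enumerate}
\item $\vQ_{\ell,k}=\bm O$ for all $\ell\le n$ and $k>N$;
\item $\max_{\bbL_N}v\le\min_{\bbL_{N+1}}v$.
\end{enumerate}
\end{lem}

\begin{proof}
Given the $\vK_k$, put $\bm a_k=\sum_{\ell\ge k}\val\vH_{n,\ell}\vK_\ell\cdots\vK_{k+1}$, an empty product being $\bm I$. Then $\vF_k=\operatorname{diag}(\bm a_k)\vK_k$ satisfies the constraints.

Conversely, let the $\vF_k$ be given, and let the $\vG_k$ be those of $\vQ$. For $n<k\le N$, obtain $\vK_k$ by normalizing the rows of $\vF_k$, replacing a zero row by the corresponding row of $\vG_k$. Then (\ref{sup}) holds. With $\bm\beta=\ve^\top\vF_{N+1}$, iteration of (\ref{LP}) gives
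\[
\val=\sum_{k=n+1}^N\val\vH_{n,k}\vK_k\cdots\vK_{n+1}+\bm\beta\vK_N\cdots\vK_{n+1}.
\]
Hence $\bm\beta\ve=\sum_{k>N}\val\vH_{n,k}\ve$. Take $\vK_{N+1}=\ve\bm\beta/(\bm\beta\ve)$ if $\bm\beta\ne\bm0$, and $\vK_{N+1}=\vG_{N+1}$ otherwise. Take $\vK_k=\vG_k$ for $k>N+1$. Then (\ref{fix}) holds, and $\vK_k\vv_{k-1}\le\vv_k$ for every $k\ne N+1$. The inequality for $k=N+1$ holds in case (i), where $\bm\beta=\bm0$, and in case (ii).
\end{proof}

\begin{rem}\label{r-vert}
For an LD-QBD, $N=n+1$ is always exact. For $N=n$ the only constraint is $\val\vd_n\ge0$. Writing $\bm\iota_j$ for the unit row vectors, the vertices of $\cA_n^n$ are
\[
\bm\iota_j\quad(d_n(j)\ge0),\qquad
\frac{d_n(i)\bm\iota_j-d_n(j)\bm\iota_i}{d_n(i)-d_n(j)}\quad(d_n(i)>0>d_n(j)).
\]
\end{rem}

\subsection{An optimal error bound}\label{s-bound}

For a probability vector $\vxi$ on $\bbS_n$, define
\begin{equation}\label{E}
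E_n^N(\vxi)=2\max_{\val\in\cA_n^N}\big\|(\vxi-\lp_n(\val))^+\big\|,
\end{equation}
where
\[
\lp_n(\val)=\frac{\val\vW_n}{\val(\vu_n+\vd_n)}=\frac{\vp_n(\val)}{1+\vp_n(\val)\vg}.
\]

\begin{thm}\label{opt}
For every probability vector $\vxi$ on $\bbS_n$ and all $N\ge n$,
\[
\|\vxi-\vpi\|\le\sup_{\vpi'\in\Pi_n}\|\vxi-\vpi'\|=E_n^\infty(\vxi)\le E_n^N(\vxi).
\]
Furthermore, $E_n^N(\vxi)\downarrow E_n^\infty(\vxi)$ as $N\to\infty$. For finite $N$, the maximum in (\ref{E}) is attained at a vertex.
\end{thm}

\begin{proof}
The tuples $(\val,\vK_{n+1},\vK_{n+2},\dots)$ range over a compact product space, on which the series in (\ref{fix}) converges uniformly. The tuples satisfying the constraints for a given $N$ therefore form a compact set. These sets decrease to the one for $N=\infty$, which is nonempty by Lemma \ref{l-nec}. So the maxima exist and $E_n^N(\vxi)\downarrow E_n^\infty(\vxi)$.

Since $\vxi$ and $\vpi'$ are probability vectors and $\vxi$ vanishes on $\oS_n$,
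\[
\|\vxi-\vpi'\|=2\|(\vxi-\vpi'|_{\bbS_n})^+\| .
\]
By Lemmas \ref{l-nec} and \ref{l-suf}, the supremum over $\Pi_n$ equals the supremum over all vectors (\ref{rep}). For fixed $\val$ the expression is nondecreasing in $t$, and $t=\val\vd_n$ gives $\lp_n(\val)$. This proves the equality.

Finally, $\lp_n$ sends a convex combination of vertices to a convex combination of their images, and $\vp\mapsto\|(\vxi-\vp)^+\|$ is convex.
\end{proof}

\subsection{A counterexample for the original rule}\label{s-counter}

Consider the nearest-neighbor walk on $\mathbb Z$ in which each step away from $0$ has rate $1$ and each step toward $0$ has rate $2$. Then $\pi(x)=2^{-|x|}/3$. For $k\ge0$, let
\[
v(k)=2^k+k,\qquad v(-k)=1+k .
\]
We have $g(0)=3$ and $g(x)=-1$ for $x\ne0$, so Condition \ref{c1} holds. Put $\ell_n=2^n+n-1$ and
\[
\bbS_n=\{x:v(x)\le2^n+n\}=\{-\ell_n,\dots,n\}.
\]
The walk is then an LD-QBD. For $n\ge1$, the level $\bbL_n$ consists of $n$ and the states $-y$ with $\ell_{n-1}<y\le\ell_n$.

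\begin{prop}\label{p-counter}
For this chain, the total variation error of rule (\ref{old}) has lower limit at least $1/24$.
\end{prop}

\begin{proof}
First suppose that exits are redirected to $-y\in\bbL_n$. Let $\vp$ be the stationary vector and $\phi=p(n)$. Balancing the flows across cuts gives
\begin{align*}
p(k)&=2p(k+1)+\phi&&(0\le k<n),\\
2p(-k)&=p(-k+1)+\phi&&(1\le k\le y).
\end{align*}
Thus $p(0)=(2^{n+1}-1)\phi$ and $p(-k)\ge\phi/2$ for $1\le k\le y$. There are at least $2^{n-1}$ integers $k$ with $n\le k\le y$, so the corresponding states $-k$ have total mass at least $p(0)/8$. Uniformly in $y$,
\begin{equation}\label{bad}
\|\vp-\vpi\|\ge|p(0)-1/3|+p(0)/8-o(1)\ge1/24-o(1).
\end{equation}

It remains to show that (\ref{old}) does not select the state $n$ when $n$ is large. Redirect exits to $n$, let $\vp$ be the new stationary vector, and put $\psi=p(-\ell_n)$. The cut equations now give $p(-k)\le2^{-k}p(0)$, hence $\psi\le2^{-\ell_n}$, and
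\[
2^{-k}p(0)\le p(k)\le2^{-k}p(0)+\psi\qquad(1\le k\le n).
\]
Summation yields $3p(0)\ge1-n\psi$. From $n$, the walk leaves $\bbS_n$ on the right with probability $p(n)u_n(n)$. So the ratio (\ref{old}) at $n$ is at least
\[
p(n)\{v(n)+v(n+1)\}\ge3p(0)\ge1-o(1).
\]

Now start from $j=-\ell_{n-1}-1$. The numerator in (\ref{old}) is at most $v(j)+v(n+1)=(5/2+o(1))2^n$. The walk reaches $0$ before leaving $\bbS_n$ with probability $1-o(1)$. By the gambler's ruin formula, an excursion from $0$ leaves $\bbS_n$ with probability
\[
\tfrac12\big\{(2^{n+1}-1)^{-1}+(2^{\ell_n+1}-1)^{-1}\big\}\sim2^{-n-2}.
\]
Each visit to $0$ has mean duration $1/2$ and is followed by a visit to $\pm1$ of mean duration $1/3$. Hence $u_n(j)\ge(10/3-o(1))2^n$, and the ratio at $j$ is at most $3/4+o(1)$.
\end{proof}

\begin{rem}
Infanger, Glynn and Liu \cite[Section 2]{IGL} ask whether every augmentation on the finite sublevel sets of a function $w$ converges when $\bm P\bm w\le\bm w-\ve$ outside a finite set. Taking $\bm P=\bm I+\vQ/3$ and $\bm w=3\vv$, we see from (\ref{bad}) that the answer is negative.
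\end{rem}

\section{Main results}\label{s3}

Section \ref{s-def} introduces the number that governs the limit of the error bound. Section \ref{s-lfp} proves the main theorem, and Section \ref{s-alg} turns it into an algorithm. Section \ref{s-gen} removes the Hessenberg assumption.

\subsection{The defect of a Lyapunov vector}\label{s-def}

We call $\delta=\vpi\vg=\vpi(\vQ\vv)$ the \emph{defect} of $\vv$. It is well defined because $\vg$ has finitely many positive entries. It need not vanish although $\vpi\vQ=\bm0$: in Section \ref{s-counter} it equals $1/3$. A related requirement, that the harmonic part of a Lyapunov function vanish, appears in the average-cost certificates of \cite{KMSS}.

\begin{prop}\label{p-def}
\leavevmode
\begin{enumerate}
\item We have $0\le\delta<\infty$ and $\vpi|\vg|<\infty$.
\item We have $\delta=0$ if either of the two sums
\[
\sum_{x\ne y}\pi(x)q(x,y)(v(y)-v(x))^+,\qquad
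\sum_{x\ne y}\pi(x)q(x,y)(v(x)-v(y))^+
\]
is finite. In particular, Condition \ref{c2} implies $\delta=0$.
\item Every ergodic generator satisfies Condition \ref{c1} with some vector of defect zero.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By Lemma \ref{l-nec}, $\vpi|_{\bbS_n}\vg=\val\vd_n/(\val\vu_n+t)\ge0$. Let $n\to\infty$, and recall that $\vg^+$ has finite support.

(ii) Fix a state $z$. A return cycle at $z$ has finitely many jumps, and its mean occupation vector is a multiple of $\vpi$. Along the cycle, the total increase of any function $w$ equals its total decrease. By (F1),
\begin{equation}\label{updown}
\sum_{x\ne y}\pi(x)q(x,y)(w(y)-w(x))^+=\sum_{x\ne y}\pi(x)q(x,y)(w(x)-w(y))^+ .
\end{equation}
If these sums are finite for $w=v$, their difference is $\delta$. The right-hand side is at most the sum in Condition \ref{c2}.

(iii) Let $v(x)-1$ be the mean hitting time of $z$ from $x$, with $v(z)=1$. The mean return time to $z$ is $1/(\pi(z)|q(z,z)|)$. Conditioning on the first jump gives $g(x)=-1$ for $x\ne z$ and $g(z)=1/\pi(z)-1$.
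\end{proof}

\subsection{LFP problems and an MIP form}\label{s-lfp}

For each $n$, choose any $N=N(n)$ with $n\le N\le\infty$. Let $\val_n^*$ solve the linear fractional programming (LFP) problem
\begin{equation}\label{LFP}
\text{maximize}\quad\vp_n(\val)\vg=\frac{\val\vd_n}{\val\vu_n}
\qquad\text{subject to}\quad\val\in\cA_n^N ,
\end{equation}
and put
\[
\vp_n^*=\vp_n(\val_n^*),\qquad E^*(n)=E_n^N(\vp_n^*).
\]

For $N=n$ the solution is explicit. The maximum over all probability vectors is $\max_jd_n(j)/u_n(j)$. It is nonnegative because $\cA_n^n$ is nonempty, so a maximizing unit vector is feasible. By (\ref{dn}), this is rule (\ref{new}).

The smallest error that any approximation can guarantee at stage $n$ is
\[
R_n=\inf_{\vxi}\sup_{\vpi'\in\Pi_n}\|\vxi-\vpi'\| ,
\]
where $\vxi$ ranges over all probability vectors on the whole of $\bbS$.

\begin{thm}\label{main}
Under Condition \ref{c1}, the following hold for every choice of $N(n)$.
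\begin{enumerate}
\item $\lim_{n\to\infty}|\vp_n^*-\vpi|\,(\ve+|\vg|)=0$.
\item For all $n\ge n_0$, we have $\|\vp_n^*-\vpi\|\le E^*(n)$ and
\[
\frac{2\delta}{1+\delta}\le R_n\le E^*(n).
\]
Moreover, $\lim_{n\to\infty}E^*(n)=2\delta/(1+\delta)$.
\item If $N(n)$ is exact for $n$, then $E^*(n)\le2R_n$.
\end{enumerate}
\end{thm}

The proof uses the following lemma.

\begin{lem}\label{l-lim}
Let $\val_n\in\cA_n^n$ and $\vp_n=\vp_n(\val_n)$. Every subsequence has a further subsequence along which $\vp_n\to c\vpi$ entrywise and $1+\vp_n\vg\to\kappa$, where
\[
c\le1,\qquad 1\le\kappa\le c(1+\delta).
\]
\end{lem}

\begin{proof}
We have $0\le\vp_n\vg\le b$. Pass to a subsequence along which $1+\vp_n\vg\to\kappa\ge1$ and $\vp_n\to\vp$ entrywise. By (\ref{WQ}), $\vp_n\vQ\le\bm0$ on $\bbS_n$. Fatou's lemma, applied to the off-diagonal terms, gives $\vp\vQ\le\bm0$. Also $\vp\ve\le1$. Thus $\vp=c\vpi$ with $c\le1$, by (F2). Since $\ve+\vg$ is nonpositive outside the finite set $\bbC$, Fatou's lemma also gives
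\[
\kappa=\lim\vp_n(\ve+\vg)\le c\vpi(\ve+\vg)=c(1+\delta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) By Lemma \ref{l-nec}, $\vpi^{(n)}=\vp_n(\val)$ for some $\val\in\cA_n^\infty$. Optimality gives $\vp_n^*\vg\ge\vpi^{(n)}\vg$, and the right-hand side tends to $\delta$. In Lemma \ref{l-lim} applied to $\val_n^*$, we therefore have
\[
1+\delta\le\kappa\le c(1+\delta).
\]
So $c=1$ and $\kappa=1+\delta$. It follows that $\vp_n^*\to\vpi$ entrywise and $\vp_n^*\vg\to\vpi\vg$ along the whole sequence. As $|\vg|=2\vg^+-\vg$ and $\vg^+$ has finite support, $\vp_n^*(\ve+|\vg|)\to\vpi(\ve+|\vg|)<\infty$. Scheff\'e's lemma proves (i).

(ii) Theorem \ref{opt} shows that $E^*(n)$ bounds both $\|\vp_n^*-\vpi\|$ and $R_n$.

For the lower bound on $R_n$, let $r\ge n$ and take $\val\in\cA_r^\infty$ with $\vp_r(\val)=\vpi^{(r)}$. By Lemma \ref{l-suf} with $t=\val\vd_r$, there are $\vpi'\in\Pi_r\subseteq\Pi_n$ with $\pi'(\bbS_r)$ arbitrarily close to $1/(1+\vpi^{(r)}\vg)$. For every probability vector $\vxi$ on $\bbS$, this gives
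\[
\sup_{\vpi'\in\Pi_n}\|\vxi-\vpi'\|\ge2\Big(\xi(\bbS_r)-\frac1{1+\vpi^{(r)}\vg}\Big).
\]
The right-hand side tends to $2\delta/(1+\delta)$ as $r\to\infty$.

For the limit, let $\val_n$ attain the maximum defining $E^*(n)$. Then
\[
E^*(n)\le2\|\vp_n^*-\vpi\|+2\|(\vpi-\lp_n(\val_n))^+\| .
\]
The first term tends to zero by (i). Along a subsequence as in Lemma \ref{l-lim}, $\lp_n(\val_n)$ tends entrywise to $(c/\kappa)\vpi$, and $1/(1+\delta)\le c/\kappa\le1$. By dominated convergence, the second term tends to $2(1-c/\kappa)\le2\delta/(1+\delta)$. Thus $\limsup_nE^*(n)\le2\delta/(1+\delta)$, which matches the lower bound.

(iii) Here $\val_n^*\in\cA_n^\infty$. By Lemma \ref{l-suf} with $t=0$, the probability vector $\vp_n^*$ lies in the $\ell^1$ closure of $\Pi_n$. For any $\vxi$ and any $\vpi'\in\Pi_n$, it follows that
\[
\|\vp_n^*-\vpi'\|\le\|\vp_n^*-\vxi\|+\|\vxi-\vpi'\|\le2\sup_{\vpi''\in\Pi_n}\|\vxi-\vpi''\| .
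\]
Take the supremum over $\vpi'$ and the infimum over $\vxi$, and apply Theorem \ref{opt}.
\end{proof}

Combining (i) with (\ref{rec1}) gives a matrix-infinite-product (MIP) form.

\begin{coro}
Put $\vU_k=\vQ_{k+1,k}\vU_k^*$. Under Condition \ref{c1},
\[
\vpi_k=\lim_{n\to\infty}\frac{\val_n^*\vU_n^*\vU_{n-1}\cdots\vU_k}{\val_n^*\vu_n},\qquad k\ge0.
\]
\end{coro}

\begin{rem}\label{r-any}
The proof of (ii) shows that $E_n^N(\vxi_n)\to2\delta/(1+\delta)$ for any probability vectors $\vxi_n$ on $\bbS_n$ with $\|\vxi_n-\vpi\|\to0$. This includes the approximations of \cite{M23}.
\end{rem}

\begin{rem}
Among vectors supported on $\bbS_n$, the factor $2$ can be replaced by any $\gamma>1$ without losing total variation convergence. Let $N(n)$ be exact, and let $\vxi_n$ minimize the convex function $E_n^\infty$. Output $\vp_n^*$ if $E^*(n)\le\gamma E_n^\infty(\vxi_n)$, and $\vxi_n$ otherwise. If $\delta>0$, then (ii) shows that the output is eventually $\vp_n^*$. If $\delta=0$, its error is at most $E^*(n)\to0$.
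\end{rem}

\subsection{A sequential update algorithm with guaranteed accuracy}\label{s-alg}

As in \cite{M19}, we assume that the sums in $\vQ\vv$ can be evaluated.

\medskip
\noindent\textbf{Algorithm.} The inputs are $\vQ$, $\vv$, $n_0$, a tolerance $\varepsilon>0$ and finite numbers $N(n)\ge n$.
\begin{itemize}
\item[1.] Set $n=0$, $\vW_0=(-\vQ_{0,0})^{-1}$, $\vu_0=\vW_0\ve$ and $\vd_0=\vW_0\vg_0$.
\item[2.] If $n\ge n_0$, solve (\ref{LFP}) and compute $E^*(n)$ from the vertices of $\cA_n^{N(n)}$. If $E^*(n)\le\varepsilon$, return $\vp_n^*$.
\item[3.] Replace $n$ by $n+1$, apply (\ref{rec1}) and (\ref{rec2}), and go to Step 2.
\end{itemize}
For $N(n)=n$, Step 2 takes $O(M_n^2|\bbS_n|)$ operations by Remark \ref{r-vert}. When the block sizes are comparable, this is the order of the update (\ref{rec1}) itself.

Consider now any deterministic procedure that knows $(\vv,b,\bbC)$ and may read finitely many complete rows of the generator before returning a probability vector. Call it \emph{$\varepsilon$-certifying} if its error is at most $\varepsilon$ whenever it halts on an ergodic upper block-Hessenberg generator satisfying Condition \ref{c1} with these data.

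\begin{coro}\label{stop}
\leavevmode
\begin{enumerate}
\item The algorithm is $\varepsilon$-certifying. It halts on $\vQ$ if $\varepsilon>2\delta/(1+\delta)$.
\item If $\varepsilon<2\delta/(1+\delta)$, no $\varepsilon$-certifying procedure halts on $\vQ$.
\item Suppose that some $(\varepsilon/2)$-certifying procedure halts on $\vQ$ after reading only rows in $\bbS_n$, and that $N(n)$ is exact for $n$. Then the algorithm halts by stage $n$.
\end{enumerate}
In particular, every accuracy can be certified for $\vQ$ if and only if $\vpi(\vQ\vv)=0$.
\end{coro}

\begin{proof}
Part (i) follows from Theorem \ref{main}(ii). A procedure that halts on $\vQ$ after reading only rows in $\bbS_n$ returns the same vector for every member of $\cQ_n$. If it is $\varepsilon'$-certifying, then $R_n\le\varepsilon'$. Parts (ii) and (iii) now follow from Theorem \ref{main}(ii) and (iii).
\end{proof}

\subsection{Chains without Hessenberg structure}\label{s-gen}

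Let $\vQ$ be any ergodic generator on a countably infinite set $\bbS$ that satisfies Condition \ref{c1}. Let $\bbS_n$ be finite sets increasing to $\bbS$. Drop the Hessenberg requirement from the definitions of $\cQ_n$ and of a certifying procedure. Let $\vW_n$ be the whole matrix $(-{}_{(n)}\vQ)^{-1}$, computed by direct inversion, so that $\vW_n\vQ=(-\bm I,\vH_n)$ with $\vH_n$ the exit law. The vectors $\val$ now live on $\bbS_n$.

As before, $\cA_n^n$ is defined by $\val\vd_n\ge0$. Let $\cA_n^\infty$ consist of those $\val\in\cA_n^n$ for which $\val=\val\vH_n\vK$ for some stochastic matrix $\vK$ from $\oS_n$ to $\bbS_n$ with $\vK\vv\le\vv$ on $\oS_n$.

\begin{thm}
With these definitions and $N\in\{n,\infty\}$, the displayed relation of Theorem \ref{opt}, Proposition \ref{p-def}, Theorem \ref{main} and Corollary \ref{stop} remain true.
\end{thm}

\begin{proof}
The set $\cA_n^\infty$ is compact by the same product-space argument. Otherwise, the structure entered those proofs only through Lemmas \ref{l-nec} and \ref{l-suf}.

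For Lemma \ref{l-nec}, let $\vG$ and $\bm\tau$ be the hitting law and mean hitting time of $\bbS_n$ from $\oS_n$ under $\vQ'$. The proof of Lemma \ref{l-pass}, with the sets $\bbS_m\setminus\bbS_n$, gives $\vG\vv+\bm\tau\le\vv$ on $\oS_n$. Let $\val$ be stationary for $\vH_n\vG$. Then
\[
t=\val\vH_n\bm\tau\le\val\vH_n(\vv-\vG\vv)=\val\vd_n ,
\]
and (F1) and (F2) give (\ref{rep}). Appendix \ref{app} proves the first assertion of Lemma \ref{l-suf} in both settings.
\end{proof}

\section{Applicability of the algorithm}\label{s4}

Sections \ref{s-bmap} and \ref{s-retr} treat the two queues considered in \cite{M19}. In both, $\delta=0$ and $N=n$ is exact. The explicit rule (\ref{new}) thus certifies every accuracy, and its bound is within a factor $2$ of $R_n$ at each stage. Section \ref{s-tail} compares the error with the tail probability.

\subsection{BMAP/M/$\infty$ queue}\label{s-bmap}

Let $\bm D_0,\bm D_1,\dots$ describe an irreducible batch Markovian arrival process (BMAP), and let $\mu$ be the service rate. Then
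\[
\vQ_{k,k-1}=k\mu\bm I,\qquad\vQ_{k,k}=\bm D_0-k\mu\bm I,\qquad\vQ_{k,k+\ell}=\bm D_\ell\quad(\ell\ge1).
\]
The queue is ergodic if and only if $\sum_{\ell\ge1}\log(\ell+\mathrm e)\bm D_\ell\ve$ is finite \cite{YPM}. We assume only this, whereas \cite{M19} assumes that $\sum_{\ell\ge1}(\ell+\mathrm e)\log(\ell+\mathrm e)\bm D_\ell\ve$ is finite.

Take $\vv_k=(2/\mu)\log(k+\mathrm e)\ve$. By dominated convergence,
\[
\vg_k=-2k\log\Big(1+\frac1{k-1+\mathrm e}\Big)\ve+\frac2\mu\sum_{\ell\ge1}\log\Big(1+\frac{\ell}{k+\mathrm e}\Big)\bm D_\ell\ve\longrightarrow-2\ve ,
\]
so Condition \ref{c1} holds. The second sum in Proposition \ref{p-def}(ii) is at most $2$, and so $\delta=0$. Lemma \ref{l-poly}(ii) shows that $N=n$ is exact.

If the mean batch size is infinite, then (\ref{updown}) with $w(k,i)=k$ gives $\sum_kk\vpi_k\ve=\infty$. Condition \ref{c2} then fails for every choice of $\vv$.

\subsection{M/M/$s$ retrial queue}\label{s-retr}

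In state $(k,i)$ there are $k$ customers in orbit and $i\le s$ busy servers. A service completion leads to $(k,i-1)$ at rate $i\mu$. For $i<s$, the chain moves to $(k,i+1)$ at rate $\lambda$ and to $(k-1,i+1)$ at rate $k\eta$. From $(k,s)$ it moves to $(k+1,s)$ at rate $\lambda$.

Assume the stability condition $\lambda<s\mu$. Choose $a$ with $\lambda/(s\mu)<a<1$, and put
\[
v(k,i)=c\,(1+k+a1_{\{i=s\}}),\qquad c=1/(as\mu-\lambda).
\]
Then $g(k,s)=-1$, and $g(k,i)\le c\{a\lambda-(1-a)k\eta\}$ for $i<s$. So Condition \ref{c1} holds. The first sum in Proposition \ref{p-def}(ii) is at most $c\lambda$, which gives $\delta=0$. Since $a<1$, Lemma \ref{l-poly}(ii) applies with $N=n$.

\subsection{Comparison with the tail probability}\label{s-tail}

Every probability vector on $\bbS_n$ has error at least $2\pi(\oS_n)$. Our bound can attain this value. Suppose that all blocks are scalars and that $\vv$ is the vector in the proof of Proposition \ref{p-def}(iii). Then $\vp_n^*=\vpi^{(n)}$ and $\vp_n^*\vg=\pi(\oS_n)/\pi(\bbS_n)$, so
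\[
E^*(n)=2\pi(\oS_n)=\|\vp_n^*-\vpi\| .
\]
For the M/M/1 queue with load $\rho$ this equals $2\rho^{n+1}$. The bound in \cite[Theorem 2.1]{M19} is at least $2v_n/u_n$, which has order $n\rho^n$.

One might hope for an error of order $\pi(\oS_n)$ in general. This is impossible even with two phases and bounded rates.

\begin{prop}
Fix $\vv_k=(k+1)\ve$. Consider any rule that produces a vector $\vxi_n$ from the rows indexed by $\bbS_n$. There is an LD-QBD with $M_k\le2$ and bounded rates, satisfying Conditions \ref{c1} and \ref{c2} with $b=2$ and $\bbC=\bbL_0$, such that
\[
\|\vxi_n-\vpi\|\ge\frac n{12}\,\pi(\oS_n),\qquad n=2,4,8,\dots
\]
\end{prop}

\begin{proof}
Let $M_0=1$ and $M_k=2$ for $k\ge1$. The level rises by one at rate $1$ and, when positive, falls by one at rate $2$. On leaving level $0$, the phase is chosen uniformly. Jumps between positive levels preserve the phase, except that a jump from level $2^i+1$ to level $2^i$ resets it to $\omega_i\in\{1,2\}$, for $i\ge0$. For every sequence $(\omega_i)$, both conditions hold and $\pi(\oS_n)=2^{-n-1}$.

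Put $\omega_0=1$, and let $n=2^i$ with $i\ge1$. The values $\omega_0,\dots,\omega_{i-1}$ determine $\vxi_n$ and $\vW_n$. The balance equations give $\vpi|_{\bbS_n}=\vpi_{n+1}\vQ_{n+1,n}\vW_n$. This is $2^{-n-1}$ times row $\omega_i$ of $\vW_n$, whatever the later choices are.

Run the chains from $(n,1)$ and $(n,2)$ with the same level path. They keep their initial phases until the level reaches $n/2$ or $n+1$, and in the first case they merge. The first case has probability at least $1/2$ and needs at least $n/2$ jumps, each with mean holding time $1/3$. So the two rows of $\vW_n$ are at distance at least $2\cdot\frac12\cdot\frac n2\cdot\frac13=n/6$. One of the two values of $\omega_i$ therefore gives the stated inequality. Choose it and continue by induction.
\end{proof}

\section{Concluding remarks}\label{s5}

We have found the exact worst-case error of a truncation approximation under the drift condition, and shown that it can be driven to zero precisely when $\vpi(\vQ\vv)=0$. Every ergodic chain has such a $\vv$, although finding one remains a task for the user. The optimal bound is a finite computation in the two cases of Lemma \ref{l-poly}. In the remaining Hessenberg cases we obtain it as a decreasing limit of finite computations, each of which is a valid bound with the optimal limit as $n\to\infty$.

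\appendix
\section{Proof of Lemma \ref{l-suf}}\label{app}

We construct a generator together with its invariant measure. Fix $\val\in\cA_n^\infty$, associated matrices $\vK_k$, and $t\in[0,\val\vd_n]$. Write $t=\theta\val\vd_n$ with $\theta\in[0,1]$. Assemble the $\vK_k$ into one matrix $\vK$ with rows indexed by $\oS_n$, which maps $\bbL_k$ to $\bbL_{k-1}$. Then $\vK\vv\le\vv$ on $\oS_n$.

Let $\bm\eta$ be the law of the exit state from $\bbS_n$ when the initial law is $\val$. By (\ref{WQ}),
\begin{equation}\label{A1}
\val\vW_n\vQ=\bm\eta-\val,\qquad\bm\eta\vv-\val\vv=\val\vd_n .
\end{equation}
For $m>n$, split $\bm\eta=\bm\eta'+\bm\eta''$ into its parts on $\bbS_m$ and on $\oS_m$. As $m\to\infty$, both $\epsilon_m:=\bm\eta''\ve$ and $\bm\eta''\vv$ tend to zero.

\medskip\noindent\emph{Step 1: returning $\bm\eta'$ through $\vK$.}
There are a vector $\bm a\ge\bm0$ supported on $\bbS_m\setminus\bbS_n$ and a vector $\val'$ such that
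\begin{equation}\label{A2}
\bm a\vK-\bm a=\val'-\bm\eta',\qquad\bm0\le\val'\le\val,\qquad(\val-\val')\ve=\epsilon_m .
\end{equation}
Indeed, let the part of $\bm a$ on $\bbL_k$ be
\[
\bm a_k=\sum_{\ell=k}^m\val\vH_{n,\ell}\vK_\ell\cdots\vK_{k+1},\qquad n<k\le m,
\]
and let $\val'=\bm a_{n+1}\vK_{n+1}$. The first identity follows from $\bm a_k=\val\vH_{n,k}+\bm a_{k+1}\vK_{k+1}$ with $\bm a_{m+1}=\bm0$. The other two follow from (\ref{fix}).

In the setting of Section \ref{s-gen}, take instead $\bm a=\bm\eta'$ and $\val'=\bm\eta'\vK$. The remaining steps are the same in both settings.

\medskip\noindent\emph{Step 2: returning $\bm\eta''$ through $\vQ$.}
If $\epsilon_m=0$, put $\bm\rho=\bm0$. Otherwise, start the original chain from $\bm\eta''/\epsilon_m$, and choose independently a target state with law $(\val-\val')/\epsilon_m$. Let $\bm\rho$ be $\epsilon_m$ times the mean occupation vector before the target is hit. By (F1),
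\begin{equation}\label{A3}
\bm\rho\vQ=\val-\val'-\bm\eta''.
\end{equation}
The mean hitting time of $\bbS_n$ from $x\in\oS_n$ is at most $v(x)$, by the argument of Lemma \ref{l-pass}. The mean hitting times between states of $\bbS_n$ are bounded by a constant $c_n$. Hence $\bm\rho\ve\le\bm\eta''\vv+c_n\epsilon_m\to0$.

\medskip\noindent\emph{Step 3: the new generator.}
Put $\sigma(x)=\theta a(x)\{v(x)-(\vK\vv)(x)\}\ge0$ on $\bbS_m\setminus\bbS_n$, and $\sigma(x)=0$ elsewhere. Define
\[
\bm\mu=\val\vW_n+\bm\rho+\vpi/m>\bm0,\qquad\bm\nu=\bm\mu+\bm\sigma .
\]
Let $\vQ'$ have the rows of $\vQ$ outside $\bbS_m\setminus\bbS_n$. For $x\in\bbS_m\setminus\bbS_n$, let
\[
q'(x,y)=\frac{\mu(x)q(x,y)+a(x)\{K(x,y)-1_{\{x=y\}}\}}{\nu(x)} .
\]
This is a stable conservative generator. It keeps every transition of $\vQ$, so it is irreducible. In the Hessenberg setting, each added transition goes down one level, so the Hessenberg or LD-QBD form is preserved. In each modified row,
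\[
\nu(x)(\vQ'\vv)(x)=\mu(x)g(x)-a(x)\{v(x)-(\vK\vv)(x)\}\le-\mu(x)-\sigma(x)=-\nu(x).
\]
Thus $\vQ'$ satisfies the drift condition. Adding (\ref{A1}), (\ref{A2}) and (\ref{A3}) gives
\[
\bm\nu\vQ'=\bm\mu\vQ+\bm a\vK-\bm a=\bm0 .
\]

Outside the finite set $\bbS_m$ the jump chain is unchanged, so it reaches $\bbS_m$ almost surely from every state. It is therefore recurrent, and $\vQ'$ is nonexplosive. Since $\bm\nu$ is summable and invariant, $\vQ'$ is ergodic with $\vpi'=\bm\nu/(\bm\nu\ve)$. Hence $\vQ'\in\cQ_n$.

\medskip\noindent\emph{Step 4: the limit.}
By (\ref{A2}) and (\ref{A1}), as $m\to\infty$,
\[
\bm\sigma\ve=\theta(\bm\eta'-\val')\vv\longrightarrow\theta\val\vd_n=t .
\]
Therefore $\bm\nu\ve\to\val\vu_n+t$ and $\bm\nu|_{\bbS_n}\to\val\vW_n$, as required. \qed

\begin{thebibliography}{99}
\bibitem{KMSS} A. Bahari Kordabad, R. Majumdar, V. R. Sathiyanarayana and S. Soudjani. Complete certificates for long-run average costs. arXiv:2611.36435, 2026.
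\bibitem{B20} H. Baumann. Finite-state-space truncations for infinite quasi-birth-death processes. \emph{J. Appl. Math.}, 2020.
\bibitem{CS} P.-J. Courtois and P. Semal. Bounds for the positive eigenvectors of nonnegative matrices and for their approximations by decomposition. \emph{J. ACM} 31, 1984.
\bibitem{DHSW} T. Dayar, H. Hermanns, D. Spieler and V. Wolf. Bounding the equilibrium distribution of Markov population models. \emph{Numer. Linear Algebra Appl.} 18, 2011.
\bibitem{GZe} P. W. Glynn and A. Zeevi. Bounding stationary expectations of Markov processes. In \emph{Markov Processes and Related Topics}, IMS Collections 4, 2008.
\bibitem{GZh} P. W. Glynn and Z. Zheng. A regeneration-based a posteriori error bound for a Markov chain stationary distribution truncation algorithm. arXiv:2505.03157, 2025.
\bibitem{IG} A. Infanger and P. W. Glynn. A new truncation algorithm for Markov chain equilibrium distributions with computable error bounds. arXiv:2208.14406, 2022.
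\bibitem{IGL} A. Infanger, P. W. Glynn and Y. Liu. On convergence of general truncation-augmentation schemes for approximating stationary distributions of Markov chains. arXiv:2203.15167, 2022.
\bibitem{KT} M. Kimura and T. Takine. Characterization of the conditional stationary distribution in Markov chains via systems of linear inequalities. \emph{Adv. Appl. Probab.} 52, 2020.
\bibitem{KTSB} J. Kuntz, P. Thomas, G.-B. Stan and M. Barahona. Stationary distributions of continuous-time Markov chains: a review of theory and truncation-based approximations. \emph{SIAM Rev.} 63, 2021.
\bibitem{M19} H. Masuyama. A sequential update algorithm for computing the stationary distribution vector in upper block-Hessenberg Markov chains. \emph{Queueing Syst.} 92, 173--200, 2019. arXiv:1901.02972.
\bibitem{M23} H. Masuyama. A new matrix-infinite-product-form solution for upper block-Hessenberg Markov chains and its quasi-algorithmic constructibility. \emph{Adv. Appl. Probab.} 55, 2023. arXiv:1904.11199.
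\bibitem{Sen} E. Seneta. \emph{Non-negative Matrices and Markov Chains}, 2nd ed. Springer, 1981.
\bibitem{T16} T. Takine. Analysis and computation of the stationary distribution in a special class of Markov chains of level-dependent M/G/1-type and its application to BMAP/M/$\infty$ and BMAP/M/$c$+M queues. \emph{Queueing Syst.} 84, 2016.
\bibitem{YPM} M. Yajima, T. Phung-Duc and H. Masuyama. The stability condition of BMAP/M/$\infty$ queues. In \emph{Proc. 11th International Conference on Queueing Theory and Network Applications}, 2016.
\end{thebibliography}

\end{document}
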